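\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The limiting surface tension for quark nucleation in protoneutron stars:\\
droplets of arbitrary shape and composition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quark matter can nucleate shortly after core bounce only if the hadron-quark
surface tension lies below a limiting value $\sigma_{\max}$. Existing
calculations prescribe the shape of the droplet, and usually its density
profile. They can show that nucleation occurs, but not that it fails. Within
thin-wall Thomas-Fermi theory we remove both restrictions, for general convex
equations of state with nonlinear charge screening in both phases. We prove that
deforming a screened droplet releases no more energy than deforming an
unscreened one whose charge density is the largest charge contrast between the
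phases. Combined with the recent solution of the liquid drop problem, this gives
upper and lower bounds on $\sigma_{\max}$, which coincide under an explicit
condition on the critical radius. In a representative lepton-rich background,
limits of 15 and 10 MeV/fm$^2$ obtained with locally fixed charge and lepton
fraction become $25.5$--$26.0$ and $45.2$--$46.5$ MeV/fm$^2$, for two and three
flavors respectively. Uniform droplets of optimized composition overestimate the
barrier, by an unbounded factor as bulk coexistence is approached.
\end{abstract}

\maketitle

\section{Introduction}

Phase transitions in dense matter have been discussed as a source of supernova
explosions since the work of Migdal {\it et al.}~\cite{Migdal}. Simulations
have shown that quark matter formed after bounce can launch a second shock and
explode the star \cite{Sagert,Fischer}. If the transition is of first order,
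this requires a critical droplet to appear within a fraction of a second.
Whether it does depends mainly on the poorly known surface tension $\sigma$.

Thermal nucleation of quark matter was first estimated in
Refs.~\cite{Horvath,Olesen}. Mintz, Fraga, Pagliara and Schaffner-Bielich
\cite{Mintz} studied it in matter with trapped neutrinos. They found that
nucleation within 100 ms, below twice the saturation density
$n_0=0.16$ fm$^{-3}$, requires $\sigma\lesssim15$ MeV/fm$^2$ for free $u$ and
$d$ quarks and $\sigma\lesssim10$ MeV/fm$^2$ for interacting strange matter.
Their droplet is a uniform neutral sphere with the lepton fraction of its
surroundings. Other authors have frozen the flavor content \cite{Bombaci},
allowed the droplet to be charged \cite{Heiselberg}, included the screening of
its charge \cite{Iida}, or let its composition fluctuate \cite{Guerrini24}.
The most recent treatment known to us, by Guerrini {\it et al.}\
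\cite{Guerrini26}, optimizes the composition of a uniformly charged sphere.
Self-consistent screening of spheres is well known from work on mixed phases
\cite{VYT} and strangelets \cite{Alford}.

Each of these calculations selects a family of droplets, and so bounds the
barrier from above. To exclude nucleation one needs a bound from below, valid
for all droplets. Spherical symmetry cannot simply be assumed for this purpose,
because the sphere has the largest Coulomb energy at given volume. For uniform
unscreened charge, the range in which the sphere is optimal was determined only
this year by Chodosh and Gianocca \cite{CG}, extending Ref.~\cite{CR}. For a
Yukawa interaction, nonspherical optimal droplets do occur \cite{BMP}; see
Ref.~\cite{BDT} for the stability of the sphere in that model. A quark droplet
is described by neither model. Its screening is nonlinear and differs between
the phases, so its energy is not a sum of pair interactions.

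The goal of this paper is to supply the lower bound on the barrier, and with it
a criterion for nucleation that is both necessary and sufficient. The new
ingredient is the inequality (\ref{comparison}), which reduces the nonlinear
screened problem to the unscreened one. The resulting criterion is
Eq.~(\ref{main}). We keep the thin-wall approximation and the prefactor of
Ref.~\cite{Mintz}, and ``exact'' will always refer to that framework.

In Sec.~II we define the model and prove the inequality. In Sec.~III we derive
the limiting surface tension, compare it with earlier prescriptions and
evaluate it for nonstrange and strange matter. Section IV presents the
conclusions.

\section{Phenomenological framework}

\subsection{Equations of state}

Consider neutral hadronic matter at temperature $T$. Its chemical potentials
$\mu=\{\mu_i\}$ belong to the net numbers of the species $i=u,d,s,e,\nu$, with
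electric charges $z_i$. These numbers are conserved globally during nucleation,
and the surrounding matter acts as a reservoir for them. Each phase $X=H,Q$,
leptons included, has a convex free energy density $F_X(n)$ and a pressure
\begin{equation}\label{legendre}
p_X(\mu)=\max_n\,[\mu\cdot n-F_X(n)] .
\end{equation}

An electrostatic potential shifts $\mu_i$ to $\mu_i+z_i\phi$, and
$\partial p_X/\partial\phi$ is the charge density. Let $\phi_0$ be the shift
that makes quark matter neutral. We take $\phi_0>0$; the opposite case follows
by reversing all charges. Define
\begin{align}
\Delta_N&=p_Q(\mu+z\phi_0)-p_H(\mu),\\
q(\phi)&=p_Q(\mu+z\phi)-p_Q(\mu+z\phi_0),\\
h(\phi)&=p_H(\mu+z\phi)-p_H(\mu).
\end{align}
We assume $\Delta_N>0$, so that neutral quark matter is favored in bulk. We
also assume that $q''$ and $h''$ are continuous and positive on $[0,\phi_0]$,
which means that both phases are locally stable there. Nothing else about the
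equations of state is needed.

The functions $q$ and $h$ are nonnegative and vanish quadratically at $\phi_0$
and at $0$, respectively. The charge contrast between the phases,
$b(\phi)=h'(\phi)-q'(\phi)$, therefore obeys
\begin{equation}\label{contrast}
0<b(\phi)\le\rho_*\equiv\max_{[0,\phi_0]}b .
\end{equation}
If $h''\le q''$, then $\rho_*=|q'(0)|$ is the magnitude of the charge density
of quark matter at the ambient chemical potentials.

\subsection{Thermal nucleation of a charged droplet}

Let quark matter occupy a bounded region $E$, not necessarily connected, of
volume $V$ and surface area $A$. For density profiles $n(x)$, with charge
density $\rho=z\cdot n$, the work of formation is
\begin{align}\label{work}
W[E,n]={}&\sigma A+\int[F_X(n)-\mu\cdot n+p_H(\mu)]\,d^3x\nonumber\\
&+\frac{\alpha}{2}\iint\frac{\rho(x)\rho(y)}{|x-y|}\,d^3x\,d^3y ,
\end{align}
where $X=Q$ in $E$, $X=H$ outside, and $\alpha=1.44$ MeV\,fm. This is the
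usual Thomas-Fermi functional \cite{VYT}. Here $\sigma$ is the short-range
surface tension, without any electrostatic part.

For any field $\phi$, the last term is at least
$-\int\rho\phi-\int|\nabla\phi|^2/8\pi\alpha$, with equality if
$\nabla^2\phi=4\pi\alpha\rho$. Using Eq.~(\ref{legendre}) at each point, we
find $W[E,n]\ge\sigma A-\Delta_NV-\mathcal G[1_E,\phi]$. Here $1_E$ is the
indicator function of $E$, and
\begin{equation}\label{Gfunc}
\mathcal G[f,\phi]=\int\Big[fq(\phi)+(1-f)h(\phi)
+\frac{|\nabla\phi|^2}{8\pi\alpha}\Big]d^3x .
\end{equation}
For later use we allow any $0\le f\le1$ of bounded support.

Continue $q$ and $h$ outside $[0,\phi_0]$ with constant second derivatives.
Then $\mathcal G$ is strictly convex and coercive in
$\phi\in H^1(\mathbb R^3)$ and has a unique minimizer. Truncating $\phi$ to
$[0,\phi_0]$ increases none of the three terms. The minimizer thus takes values
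in this interval, and the continuation plays no role. It solves
\begin{equation}\label{poisson}
\nabla^2\phi=4\pi\alpha\,[fq'(\phi)+(1-f)h'(\phi)] .
\end{equation}
Since the right side is bounded, $\phi$ has a bounded continuous gradient and
tends to zero at infinity.

For $f=1_E$, Eq.~(\ref{poisson}) is the Poisson equation for the densities
$n=\partial p_X/\partial\mu$ evaluated at $\mu+z\phi$. These densities saturate
both inequalities used above. The work minimized over all composition profiles
is therefore
\begin{equation}\label{WE}
W(E)=\sigma A-\Delta_NV-G[1_E],
\end{equation}
where $G[f]=\min_\phi\mathcal G[f,\phi]\ge0$ is the energy gained by charge
separation. For a ball $B_R$ of radius $R$ we write $W(R)$ and $G(R)$.

A nucleation path is any family of regions whose volume varies continuously
from zero to infinity. The barrier is
\begin{equation}
W_*=\inf_{\rm paths}\ \sup_{E\in{\rm path}}W(E).
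\end{equation}
As in Ref.~\cite{Mintz}, we use Langer's form of the rate \cite{Langer} with a
dimensional prefactor, $\Gamma=T^4e^{-W_*/T}$, and ask for one event in
1 km$^3$ within 100 ms. At $T=20$ MeV this means
\begin{equation}
W_*\le W_0\simeq167\,T=3340\ {\rm MeV}.
\end{equation}
The barrier is nondecreasing in $\sigma$. We call $\sigma_{\max}$ the supremum
of the surface tensions that satisfy this condition.

\subsection{The role of shape fluctuations}

Deforming a ball increases $A$, but it may also increase $G$. To control this
gain we introduce the unscreened Coulomb integral
\begin{equation}
D[f]=\frac12\iint\frac{f(x)f(y)}{|x-y|}\,d^3x\,d^3y .
\end{equation}
We shall prove that {\it every bounded region $E$ with the volume of $B_R$
satisfies}
\begin{equation}\label{comparison}
G[1_E]-G(R)\le\alpha\rho_*^2\,\big(D[1_{B_R}]-D[1_E]\big).
\end{equation}
There is no restriction on $R$ or on the size of the deformation.

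For linear screening with the same Debye wave number $\kappa$ in both phases,
Eq.~(\ref{comparison}) follows from the Riesz rearrangement inequality
\cite{LL}, because $(1-e^{-\kappa r})/r$ is decreasing. In general there is no
such kernel. We instead maximize
\begin{equation}
J[f]=G[f]+\alpha\rho_*^2D[f]
\end{equation}
and show that the maximizer is a ball, using the classical method of moving
planes \cite{Serrin,GNN,Troy}. The method does not apply to
Eq.~(\ref{poisson}) directly, but it does apply to the pair of potentials in
Eqs.~(\ref{veq}) and (\ref{weq}) below.

{\it Existence of a maximizer.} Take a closed ball $K\supset E$ centered at the
origin. Consider all $f$ supported in $K$ with $0\le f\le1$ and $\int f=V$.
This set is convex and weakly compact in $L^2$. Let $f,\tilde f$ belong to it,
with minimizing fields $\phi,\tilde\phi$. Subtract their field equations,
multiply by $\tilde\phi-\phi$ and integrate. Since $q''$ and $h''$ have a
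positive lower bound, this gives
\begin{equation}\label{cont}
\|\tilde\phi-\phi\|_{H^1}\le C\,\|(\tilde f-f)\,b(\phi)\|_{H^{-1}} .
\end{equation}
By Rellich's theorem the right side tends to zero when $\tilde f\to f$ weakly.
Using each field as a trial field for the other problem gives
\begin{align}\label{sandwich}
\int(\tilde f-f)(q-h)(\tilde\phi)&\le G[\tilde f]-G[f]\nonumber\\
&\le\int(\tilde f-f)(q-h)(\phi).
\end{align}
Hence $G$ is weakly continuous. So is $D$, whose kernel is square integrable on
$K\times K$. Thus $J$ has a maximizer, which from now on we call $f$.

Equations (\ref{cont}) and (\ref{sandwich}) also show that the derivative of
$J$ along the segment from $f$ to $\tilde f$ is $\int(\tilde f-f)g$, where
\begin{equation}
g=\rho_*v+q(\phi)-h(\phi),\quad
v(x)=\alpha\rho_*\!\int\frac{f(y)\,d^3y}{|x-y|}.
\end{equation}
The function $g$ is continuously differentiable. The derivative cannot be
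positive, so $f$ maximizes $\int\tilde fg$ over all admissible $\tilde f$. By
the bathtub principle \cite{LL} there is a level $t$ such that, almost
everywhere in $K$,
\begin{equation}\label{bathtub}
f=1\ \text{ where }g>t,\qquad f=0\ \text{ where }g<t .
\end{equation}

{\it The two potentials.} Put $w=v-\phi$. By Eq.~(\ref{poisson}),
\begin{align}
-\nabla^2v&=4\pi\alpha\,\rho_*f,\label{veq}\\
-\nabla^2w&=4\pi\alpha\,[\rho_*f+fq'(\phi)+(1-f)h'(\phi)].\label{weq}
\end{align}
Let $\bar x$ be the center of mass of $f$, and choose a unit vector $\omega$
with $\lambda_c\equiv\bar x\cdot\omega\ge0$. For $\lambda\ge\lambda_c$, let
$x^\lambda$ be the mirror image of $x$ in the plane $x\cdot\omega=\lambda$. On
the half-space $\Sigma_\lambda=\{x\cdot\omega>\lambda\}$ write
$\delta f(x)=f(x^\lambda)-f(x)$, and likewise for the other functions. The
mean value theorem and $\delta\phi=\delta v-\delta w$ give
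\begin{align}
-\frac{\nabla^2\delta v}{4\pi\alpha}&=\rho_*\,\delta f,\label{dv}\\
-\frac{\nabla^2\delta w}{4\pi\alpha}+m\,\delta w
&=(\rho_*-b_1)\,\delta f+m\,\delta v,\label{dw}\\
\delta g&=(\rho_*-b_2)\,\delta v+b_2\,\delta w.\label{dg}
\end{align}
Here $b_1=b(\phi(x^\lambda))$. The functions $b_2$ and $m$ are the averages of
$b$ and of $f(x)q''+[1-f(x)]h''$ over the interval between $\phi(x)$ and
$\phi(x^\lambda)$. In particular $m$ is positive and bounded. By
Eq.~(\ref{contrast}), every coefficient on the right sides is nonnegative.
This is the reason for the choice of $\rho_*$. We also have the identity
\begin{equation}\label{moment}
\int_{\Sigma_\lambda}(x\cdot\omega-\lambda)\,\delta f\,d^3x
=V(\lambda-\lambda_c).
\end{equation}

{\it Moving the plane.} Let $\Lambda$ be the set of $\lambda>\lambda_c$ for
which $\delta f\ge0$ almost everywhere in $\Sigma_\lambda$. It contains all
large $\lambda$, since $f$ then vanishes in $\Sigma_\lambda$. It is closed in
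$(\lambda_c,\infty)$, since translations are continuous in $L^1$. We show that
it is also open.

Let $\lambda\in\Lambda$. By Eq.~(\ref{moment}), $\delta f$ does not vanish
identically. Both $\delta v$ and $\delta w$ vanish on the plane and at
infinity. By the method of images, Eq.~(\ref{dv}) implies that $\delta v>0$ in
$\Sigma_\lambda$, with positive normal derivative on the plane. The right side
of Eq.~(\ref{dw}) is then positive, and the maximum principle gives
$\delta w\ge0$. For a constant $M\ge4\pi\alpha\sup m$ it follows that
$(-\nabla^2+M)\delta w>0$. The method of images, now with a Yukawa kernel,
shows that $\delta w$ too is positive, with positive normal derivative on the
plane. Since $b_2\ge\min b>0$, Eq.~(\ref{dg}) gives the same two properties
for $\delta g$. Therefore
\begin{equation}\label{quotient}
\frac{\delta g(x)}{x\cdot\omega-\lambda}
=-2\int_0^1\omega\cdot\nabla g\big(x+s(x^\lambda-x)\big)\,ds
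\end{equation}
is strictly positive on the closure of $\Sigma_\lambda$.

The right side of Eq.~(\ref{quotient}) is jointly continuous in $x$ and
$\lambda$, and $K$ is compact. Hence $\delta g>0$ on $K\cap\Sigma_{\lambda'}$
for every $\lambda'$ close to $\lambda$. Because $\lambda'\ge0$, the mirror
image of a point of this set also lies in $K$. At such a point either
$g(x^{\lambda'})>t$ or $g(x)<t$, and in both cases Eq.~(\ref{bathtub}) gives
$\delta f\ge0$. Outside $K$ we have $f(x)=0$, so $\delta f\ge0$ there as well.
Thus $\Lambda$ is open, and $\Lambda=(\lambda_c,\infty)$.

{\it The maximizer is a ball.} By continuity $\delta f\ge0$ at
$\lambda=\lambda_c$, where Eq.~(\ref{moment}) forces $\delta f=0$. For every
direction, either $\omega$ or $-\omega$ is admissible. So $f$ is symmetric in
every plane through $\bar x$, and $f$, $v$, $\phi$ and $g$ are radial about
$\bar x$. We have also shown that $\omega\cdot\nabla g<0$ on every plane with
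$\lambda>\lambda_c$, so $g$ decreases strictly with the radius. The set
$\{g=t\}$ then has zero volume, and $f$ is the indicator function of the convex
set $K\cap\{g>t\}$. Being radial, this set is a ball, of volume $V$. Hence
$J[1_E]\le J[1_{B_R}]$, which proves Eq.~(\ref{comparison}).

\section{Results and discussion}

\subsection{The limiting surface tension}

We use Theorem 1.1 of Chodosh and Gianocca \cite{CG}. It states that balls
uniquely minimize $A+D$ among measurable sets of given volume $V$ whenever
\begin{equation}
V\le V_*=5\,\frac{2-2^{2/3}}{2^{2/3}-1}\simeq3.51 .
\end{equation}
Measure lengths in units of $(\sigma/\alpha\rho_*^2)^{1/3}$. The theorem then
says that $B_R$ uniquely minimizes $\sigma A+\alpha\rho_*^2D$ at its volume if
\begin{equation}\label{range}
\sigma\ge S_C(R)\equiv\frac{4\pi\alpha\rho_*^2R^3}{3V_*}.
\end{equation}
On the other hand, Eqs.~(\ref{WE}) and (\ref{comparison}) give, at equal
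volume,
\begin{align}
W(E)-W(R)\ge{}&\sigma(A-4\pi R^2)\nonumber\\
&+\alpha\rho_*^2\big(D[1_E]-D[1_{B_R}]\big).
\end{align}
So {\it under condition (\ref{range}), the self-consistently screened ball
costs strictly less than any other droplet of the same volume.}

Every path passes through this volume, so $W_*\ge W(R)$ for each $R$ that
satisfies Eq.~(\ref{range}). The path of growing balls gives
$W_*\le\max_RW(R)$. Now write $W(R)-W_0=4\pi R^2[\sigma-S(R)]$, where
\begin{equation}\label{S}
S(R)=\frac{W_0+G(R)}{4\pi R^2}+\frac{\Delta_NR}{3}.
\end{equation}
If $\sigma\le S(R)$ for all $R$, then $W_*\le W_0$. If $\sigma$ exceeds both
$S(R)$ and $S_C(R)$ at a single radius, then $W_*>W_0$. This is our main
result:
\begin{equation}\label{main}
\min_RS(R)\le\sigma_{\max}\le\min_R\,\max\{S(R),S_C(R)\}.
\end{equation}
{\it If $S_C\le S$ at a radius that minimizes $S$, then
$\sigma_{\max}=\min_RS(R)$ exactly.} Only the radial form of
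Eq.~(\ref{poisson}) then has to be solved.

Even that can be bounded in closed form. Take first
$q=\kappa_Q^2(\phi-\phi_0)^2/8\pi\alpha$ and $h=\kappa_H^2\phi^2/8\pi\alpha$,
and put $\xi=\kappa_QR$. As is well known \cite{VYT,Alford},
$\phi_0-\phi\propto\sinh(\kappa_Qr)/r$ inside the ball and
$\phi\propto e^{-\kappa_Hr}/r$ outside. With the surface value $\phi_R$,
Eq.~(\ref{Gfunc}) becomes
\[
\frac{R}{2\alpha}\big[(\xi\coth\xi-1)(\phi_0-\phi_R)^2
+(1+\kappa_HR)\phi_R^2\big].
\]
Its minimum over $\phi_R$ is
\begin{equation}\label{Glin}
G_{\rm lin}=\frac{\phi_0^2R}{2\alpha}
\left[\frac1{\xi\coth\xi-1}+\frac1{1+\kappa_HR}\right]^{-1}.
\end{equation}
For general equations of state, choose constants such that on $(0,\phi_0)$
\begin{equation}\label{kappas}
\kappa_Q^-\le\frac{\sqrt{8\pi\alpha q}}{\phi_0-\phi}\le\kappa_Q^+,\qquad
\kappa_H^-\le\frac{\sqrt{8\pi\alpha h}}{\phi}\le\kappa_H^+ .
\end{equation}
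The functional (\ref{Gfunc}) increases with $q$ and $h$. Therefore
$S_-\le S\le S_+$, where $S_\pm$ is Eq.~(\ref{S}) with $G$ replaced by
$G_{\rm lin}(\kappa_Q^\pm,\kappa_H^\pm)$. We may use $S_-$ on the left of
Eq.~(\ref{main}) and $S_+$ on the right. These are bounds on the full nonlinear
problem.

\subsection{Comparison with earlier prescriptions}

The classical barrier $16\pi\sigma^3/3\Delta^2$, for a pressure difference
$\Delta>0$, leads to the limit
\begin{equation}
\sigma_0(\Delta)=\left(\frac{3W_0\Delta^2}{16\pi}\right)^{1/3}.
\end{equation}
Reference \cite{Mintz} evaluates the pressure difference, which we call
$\Delta_Y$, for neutral quark matter with the ambient lepton fraction $Y_L$ and
the ambient value of $\mu_{\rm eff}=\mu_u+2\mu_d+Y_L\mu_\nu$. Consider the
plane of weak-equilibrium chemical potentials with this $\mu_{\rm eff}$.
Neutrality and the condition on $Y_L$ are precisely the conditions for $p_Q$ to
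be stationary on the plane, and by convexity it is then minimal. The plane
contains $\mu+z\phi_0$, so $\Delta_Y\le\Delta_N$.

Next consider a uniform ball of charge $Z$ in undisturbed hadronic matter. Its
Coulomb energy is
$3\alpha Z^2/5R=\max_\phi[-Z\phi-5R\phi^2/12\alpha]$. Optimizing the
composition as in Sec.~II\,B replaces $G(R)$ by
\begin{equation}\label{Gu}
G_{\rm un}(R)=\min_\phi\left[Vq(\phi)+\frac{5R\phi^2}{12\alpha}\right].
\end{equation}
This is the scheme of Ref.~\cite{Guerrini26} for unpaired matter; the
stationarity condition is Eq.~(12) of that paper. For quadratic $q$ it gives
$G_{\rm un}=(\phi_0^2R/2\alpha)\,5\xi^2/(15+6\xi^2)$. Uniform profiles are
among those admitted in Eq.~(\ref{work}), so $0<G_{\rm un}\le G$. If
$\sigma_{\rm un}$ is the corresponding limit and $\Delta_Y>0$, we obtain
\begin{equation}\label{order}
\sigma_0(\Delta_Y)\le\sigma_0(\Delta_N)<\sigma_{\rm un}\le\sigma_{\max}.
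\end{equation}
The limit of Ref.~\cite{Mintz} was meant to err in favor of nucleation. At
fixed prefactor, Eq.~(\ref{order}) shows that it errs in the other direction.

The last inequality can be far from saturated. Choosing $\phi=\phi_0$ in
Eq.~(\ref{Gu}) gives $G_{\rm un}\le5R\phi_0^2/12\alpha$, so
$\sigma_{\rm un}\to0$ as $\Delta_N\to0$ at fixed $q$ and $h$. By contrast,
Eq.~(\ref{Glin}) grows like $R^2$. This is the energy of the charged boundary
layer familiar from mixed phases \cite{VYT}. Hence $\sigma_{\max}$ stays above
a positive constant, and $\sigma_{\max}/\sigma_{\rm un}\to\infty$. For fixed
$\sigma$ below that constant the true barrier remains at most $W_0$, while the
barrier of the uniform droplet diverges.

\subsection{Nonstrange and strange matter}

To see the size of these effects we take the background
\[
(\mu_u,\mu_d,\mu_e,\mu_\nu)=(300,400,300,200)\ {\rm MeV},
\]
with $\mu_s=\mu_d$. Its lepton density is $0.136$ fm$^{-3}$, which for
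$Y_L=0.4$ corresponds to a baryon density of $2.1\,n_0$. These are round
representative values and not the output of a nuclear model. All numbers below
follow from the closed formulas by elementary arithmetic.

For quark matter we use the zero-temperature bag model of Ref.~\cite{Mintz},
counting one neutrino helicity:
\begin{equation}
p_Q=\frac{1-c}{4\pi^2}\!\sum_{i=u,d,s}\!\mu_i^4
-\frac{3m_s^2\mu_s^2}{4\pi^2}+\frac{2\mu_e^4+\mu_\nu^4}{24\pi^2}-B .
\end{equation}
The bag constant $B$ and the value $p_H(\mu)$ affect neither $q$ nor
$\Delta_N-\Delta_Y$, so we may treat $\Delta_Y$ as a free parameter.

For nonstrange matter we drop the $s$ quark and set $c=0$. With energies in
units of 100 MeV,
\begin{equation}
\pi^2q'=-12.33+26.33\,\phi-0.778\,\phi^2+0.543\,\phi^3 .
\end{equation}
This gives $\phi_0=47.3$ MeV, $|q'(0)|=0.163$ fm$^{-3}$ and
$q(0)=3.84$ MeV/fm$^3$. Since $q''$ decreases on $[0,\phi_0]$, the first ratio
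in Eq.~(\ref{kappas}) is extremal at the end points. We may take
$\kappa_Q^-=0.248$ fm$^{-1}$ and $\kappa_Q^+=0.250$ fm$^{-1}$. The neutral
state with $Y_L=0.4$ has chemical potentials $(336.6,368.8,296.7,264.5)$ MeV,
whence $\Delta_N-\Delta_Y=2.53$ MeV/fm$^3$.

For strange matter with $c=0.3$ and $m_s=100$ MeV,
\begin{equation}
\pi^2q'=-24.27+24.70\,\phi-1.756\,\phi^2+0.489\,\phi^3 .
\end{equation}
Now $\phi_0=103.7$ MeV, $|q'(0)|=0.320$ fm$^{-3}$ and $q(0)=16.35$ MeV/fm$^3$.
In the same way, $\kappa_Q^-=0.232$ fm$^{-1}$ and $\kappa_Q^+=0.235$ fm$^{-1}$.
The neutral state with $Y_L=0.4$ is at $(372.2,343.0,275.3,304.5)$ MeV, and
$\Delta_N-\Delta_Y=6.89$ MeV/fm$^3$.

Little is needed about the hadronic phase. The hadron pressure is convex and
the background is neutral, so the electrons alone give
\begin{equation}
h\ge\frac{6\mu_e^2\phi^2-4\mu_e\phi^3+\phi^4}{12\pi^2}.
\end{equation}
Thus $\kappa_H^-=0.13$ fm$^{-1}$ is admissible in both cases. For the upper
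bounds we assume $\sqrt{4\pi\alpha h''}\le0.23$ fm$^{-1}$ on $[0,\phi_0]$, that
is, a hadronic Debye length of at least $4.35$ fm. (Reference \cite{VYT} quotes
screening lengths of 5--10 fm for cold matter.) Then
$\kappa_H^+=0.23$ fm$^{-1}$, $h''\le q''$ and $\rho_*=|q'(0)|$.

\begin{table}[t]
\caption{Limiting surface tensions in MeV/fm$^2$ at $T=20$ MeV. Pressures are
in MeV/fm$^3$ and radii in fm. The lower bound on $\sigma_{\max}$ is
$\min S_-$, attained near $R_-$, and the upper bound is $S_+(R_+)$. The bound
on $\sigma_{\rm un}$ uses $\kappa_Q^+$ at the radius $R_{\rm un}$. Bounds are
rounded outward.}
\label{tab}
\begin{tabular}{l|c|c|c}
 & (a) $ud$ & (b) $uds$ & (c) $uds$\\ \hline
$\Delta_Y$ & 4.11 & 2.24 & $-4.89$\\
$\Delta_N$ & 6.64 & 9.13 & 2.00\\ \hline
$\sigma_0(\Delta_Y)$ & 15 & 10 & none\\
$\sigma_0(\Delta_N)$ & 20.6 & 25.5 & 9.3\\
$\sigma_{\rm un}$ & $\le24.8$ & $\le43.5$ & $\le24.9$\\
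$\sigma_{\max}$ & 25.5--26.0 & 45.2--46.5 & 32.8--34.7\\ \hline
$R_-$, $R_+$ & 5.9, 5.9 & 4.6, 4.5 & 6.2, 5.6\\
$S_C(R_+)$ & 9.3 & 16.0 & 30.9\\
$R_{\rm un}$ & 6.2 & 5.1 & 17
\end{tabular}
\end{table}

Table \ref{tab} shows three cases. In (a) and (b), $\Delta_Y$ is chosen so that
the prescription of Ref.~\cite{Mintz} returns the two limits quoted there. Case
(c) is closer to coexistence, where that prescription allows no nucleation. In
each case $S_C(R_+)<S_+(R_+)$, so the upper bound holds for all shapes.

In cases (a) and (b), $S_-$ exceeds the upper end of the bracket for all $R$
beyond $8.2$ fm and $6.3$ fm, respectively. Below these radii $S_C$ is smaller
than the lower end. Hence $\sigma_{\max}=\min S$ exactly, and the width of the
bracket reflects only the range allowed in Eq.~(\ref{kappas}). In case (c) we
assert only the bracket.

The limits of Ref.~\cite{Mintz} increase by factors of about $1.7$ and $4.6$.
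In these two cases the uniform droplet already accounts for most of the
increase. This is consistent with the remark in Ref.~\cite{Guerrini26} that
their scheme and explicit screening give similar results. In case (c), however,
$\sigma_{\max}$ is more than 30\% above $\sigma_{\rm un}$. Rates are more
sensitive. At the lower end of each bracket the true barrier is at most $W_0$,
and the uniform droplet of radius $R_{\rm un}$ costs at least $16\,T$, $27\,T$
and $1400\,T$ more in the three cases.

\subsection{Large droplets and limitations}

When $\Delta_N$ is very small, the critical radius can violate
Eq.~(\ref{range}). Equation (\ref{main}) still holds, but we have not shown
that the critical droplet is spherical. A second upper bound is useful in this
regime.

Let $\kappa=\max\{\kappa_Q^+,\kappa_H^+\}$ and
$k(r)=\kappa^2e^{-\kappa r}/4\pi r$, which has unit integral. Bound $q$ and $h$
in Eq.~(\ref{Gfunc}) by the parabolas with this $\kappa$, and insert the
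convolution $\phi=\phi_0\,k*1_E$. An integration by parts gives
\begin{equation}
G[1_E]\le\frac{\kappa^2\phi_0^2}{8\pi\alpha}
\int k(|y|)\,|E\setminus(E+y)|\,d^3y .
\end{equation}
The volume uncovered by a shift $y$ is at most
$\frac12\oint|y\cdot\hat n|\,dA$, whose average over directions is $|y|A/4$.
Since $\int|y|\,k\,d^3y=2/\kappa$, we find
$G\le\kappa\phi_0^2A/16\pi\alpha$. The isoperimetric inequality then yields
\begin{equation}\label{large}
\sigma_{\max}\le\sigma_0(\Delta_N)+\frac{\kappa\phi_0^2}{16\pi\alpha},
\end{equation}
without use of Ref.~\cite{CG}. For our strange matter example, $S_-$ and
Eq.~(\ref{large}) confine $\sigma_{\max}$ to between 24 and 35 MeV/fm$^2$ as
$\Delta_N\to0$, where the uniform prescriptions give zero.

The remaining uncertainties belong to the framework. Curvature energy, shell
effects and the size dependence of pairing \cite{Guerrini26} are absent from
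Eq.~(\ref{work}). At radii near 5 fm they may well exceed the widths of our
brackets. The prefactor is assumed and not derived. For strange matter we also
suppose, with Ref.~\cite{Mintz}, that the background contains strangeness in
weak equilibrium, and its slow diffusion would reduce the prefactor. By
Eq.~(\ref{S}), a factor $10^{10}$ in the prefactor shifts $S$ by
$23\,T/4\pi R^2$, which is less than 2 MeV/fm$^2$ at the tabulated radii.
Finally, our criterion concerns the first supercritical droplet and not its
growth to macroscopic size.

\section{Conclusions}

We have studied the thermal nucleation of quark matter with no assumption on
the shape of the droplet or on its composition profile. For general convex
equations of state, the energy that a screened droplet gains by deforming is
bounded by the gain of an unscreened liquid drop of charge density $\rho_*$.
With the theorem of Ref.~\cite{CG}, this fixes the limiting surface tension
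exactly when the critical radius satisfies Eq.~(\ref{range}), and bounds it on
both sides otherwise. Arguments that require hadronic matter to survive, such
as that of Ref.~\cite{Guerrini26}, need a lower bound on the barrier of this
kind.

In our representative supernova background the limits are about 26 MeV/fm$^2$
for nonstrange matter and 46 MeV/fm$^2$ for strange matter, where the
prescription of Ref.~\cite{Mintz} gives 15 and 10. Chiral models suggest
$\sigma\simeq5$--$30$ MeV/fm$^2$ \cite{Palhares,Pinto}, although much larger
values have also been proposed. Nucleation within 100 ms is then allowed over
all of that range for strange matter, and over most of it for nonstrange
matter, which Ref.~\cite{Mintz} had judged unlikely to nucleate.

\begin{thebibliography}{99}

\bibitem{Migdal} A.~B.~Migdal, A.~I.~Chernoutsan and I.~N.~Mishustin,
Phys. Lett. B {\bf 83}, 158 (1979).

\bibitem{Sagert} I.~Sagert {\it et al.}, Phys. Rev. Lett. {\bf 102}, 081101
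(2009).

\bibitem{Fischer} T.~Fischer {\it et al.}, Nature Astron. {\bf 2}, 980 (2018).

\bibitem{Horvath} J.~E.~Horvath, O.~G.~Benvenuto and H.~Vucetich,
Phys. Rev. D {\bf 45}, 3865 (1992).

\bibitem{Olesen} M.~L.~Olesen and J.~Madsen, Phys. Rev. D {\bf 49}, 2698
(1994).

\bibitem{Mintz} B.~W.~Mintz, E.~S.~Fraga, G.~Pagliara and
J.~Schaffner-Bielich, Phys. Rev. D {\bf 81}, 123012 (2010), arXiv:0910.3927.

\bibitem{Bombaci} I.~Bombaci {\it et al.}, Phys. Lett. B {\bf 680}, 448 (2009).

\bibitem{Heiselberg} H.~Heiselberg, arXiv:hep-ph/9501374.

\bibitem{Iida} K.~Iida and K.~Sato, Prog. Theor. Phys. {\bf 98}, 277 (1997);
Phys. Rev. C {\bf 58}, 2538 (1998).

\bibitem{Guerrini24} M.~Guerrini {\it et al.}, arXiv:2404.06463;
arXiv:2506.00139.

\bibitem{Guerrini26} M.~Guerrini, G.~Pagliara, L.~Passarella and A.~Drago,
arXiv:2610.00699.

\bibitem{VYT} D.~N.~Voskresensky, M.~Yasuhira and T.~Tatsumi,
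Nucl. Phys. A {\bf 723}, 291 (2003), arXiv:nucl-th/0208067.

\bibitem{Alford} M.~G.~Alford, K.~Rajagopal, S.~Reddy and A.~W.~Steiner,
Phys. Rev. D {\bf 73}, 114016 (2006).

\bibitem{CG} O.~Chodosh and M.~Gianocca, {\it No compromise in the liquid drop
model}, arXiv:2608.11517.

\bibitem{CR} O.~Chodosh and I.~Ruohoniemi, {\it On minimizers in the liquid
drop model}, Commun. Pure Appl. Math. (2025).

\bibitem{BMP} L.~Bronsard, B.~Merlet and M.~Pegon, arXiv:2510.11893.

\bibitem{BDT} L.~Bronsard, K.~DeMason and I.~Topaloglu, arXiv:2608.19340.

\bibitem{Langer} J.~S.~Langer, Ann. Phys. (N.Y.) {\bf 54}, 258 (1969).

\bibitem{LL} E.~H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed. (American
Mathematical Society, Providence, 2001).

\bibitem{Serrin} J.~Serrin, Arch. Ration. Mech. Anal. {\bf 43}, 304 (1971).

\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, Commun. Math. Phys.
{\bf 68}, 209 (1979).

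\bibitem{Troy} W.~C.~Troy, J. Differ. Equations {\bf 42}, 400 (1981).

\bibitem{Palhares} L.~F.~Palhares and E.~S.~Fraga, Phys. Rev. D {\bf 82},
125018 (2010).

\bibitem{Pinto} M.~B.~Pinto, V.~Koch and J.~Randrup, Phys. Rev. C {\bf 86},
025203 (2012).

\end{thebibliography}

\end{document}
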